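# Transfer operators for general linear groups: explicit formulas and quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a $p$-adic field, and let $r$ be any $L$-homomorphism from a product of restrictions of scalars of general linear groups to $\mathrm{GL}_n$. We compute the transfer operator that $r$ induces between Kuznetsov formulas. Its kernel is a finite sum of exponential integrals over tori, with no restriction on $p$. This covers all symmetric powers, tensor products, and non-Galois base change and automorphic induction, and the same formula gives all Hankel transforms. We then prove that, when $r$ has finite kernel, these operators quantize explicit correspondences between regular centralizers, exactly on the generic part of phase space.

## 1. Introduction

### 1.1. Outline

**1.1.1.** Let $F$ be a finite extension of $\mathbb Q_p$, and let
$$G=\mathrm{GL}_n,\qquad H=\prod_i\mathrm{Res}_{E_i/F}\mathrm{GL}_{m_i}.$$
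The Kuznetsov orbital integrals of these groups are half-densities on the diagonal tori $A_G$ and $A_H$. The relative character attached to a tempered Langlands parameter $\phi$ is its Bessel distribution.

An $L$-homomorphism $r:{}^LH\to\mathrm{GL}_n(\mathbb C)$ determines a *transfer operator*, which pulls back the Bessel distribution of $\phi$ to that of $r\circ\phi$. A representation $\rho$ of ${}^LH$ determines a *Hankel transform*, which multiplies the Bessel distribution of $\phi$ by $\gamma(\frac12,\rho\circ\phi,\psi)$. We treat both at once, as an operator $\mathcal T_{r,\rho}$.

These operators exist by the local Langlands correspondence. To compare trace formulas, however, one must know what they do to orbital integrals. Sakellaridis [Sa3] draws two lessons from the known cases: the operators are made of *abelian* Fourier transforms, and they *quantize* correspondences between cotangent spaces. In higher rank he confirms the second for one operator, Jacquet's Hankel transform. We prove a form of each statement for general $r$ and $\rho$.

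**1.1.2.** Our first result, Theorem 4.3.1, is a formula for the kernel of $\mathcal T_{r,\rho}$:
$$K(a,b)=\delta_H^{1/2}(a)\,\delta_G^{1/2}(b)\sum_{\mathfrak p}w_{\mathfrak p}\,\eta_{\mathfrak p}(a,b)\,\kappa_{\mathfrak p}\big(\iota_{\mathfrak p}(a,b)\big).$$
The sum is finite, $w_{\mathfrak p}$ is rational, and $\eta_{\mathfrak p}$ is a character of finite order. The map $\iota_{\mathfrak p}$ is a homomorphism from $A_H\times A_G$ to a torus. The distribution $\kappa_{\mathfrak p}$ is a convolution of one-variable exponential kernels on that torus.

There are two ingredients. One is a Gelfand–Tsetlin formula for Bessel functions, as iterated Plancherel integrals of gamma factors of pairs (Theorem 4.2.1). The other converts Plancherel integrals into integrals over characters of tori (Theorem 3.2.1).

The second ingredient contains the main difficulty. Some parameters are induced from characters in several ways, and for $p\le n$ some are not induced from characters at all. We weight each inducing datum by a Möbius sum, so that every parameter is counted once. We then show that, up to twists, all but finitely many weights vanish.

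**1.1.3.** Our second result, Theorem 5.1.2, concerns the limit $\hbar\to0$, with $\psi$ replaced by $\psi(\cdot/\hbar)$. The cotangent bundles of $A_G$ and $A_H$ are open subsets of the group schemes of regular centralizers, and $r$ and $\rho$ define a correspondence between them. We show that $\mathcal T_{r,\rho}$ transports functions localized in phase space along this correspondence. For small $\hbar$ there is no error term.

**1.1.4.** Explicit transfer operators are known in rank one [Sa1]. Hankel transforms on the Kuznetsov formula were computed for the standard representation of $\mathrm{GL}_n$ in [Ja], and for the symmetric square of $\mathrm{GL}_2$ in [Sa2].

Kazhdan [Ka] and Braverman–Kazhdan [BK] posed the problem of an algebraic formula for the lift from an arbitrary maximal torus to $\mathrm{GL}_n$. Explicit kernels of functoriality are also central to the programs of Lafforgue [Laf] and Langlands [Lan]. For the Arthur–Selberg trace formula, Johnstone [Jo] treated unramified tori of prime degree, and Johnstone–Luo [JL] obtained partial results for symmetric powers. Luo and Ngô [LN] computed the Fourier kernels and Hankel transforms of $\mathrm{GL}_2$ for all $\rho$ and odd $p$. Their inversion from tori needs corrections at the Steinberg representation and at the packet with four elements. These are the simplest of our exceptional terms.

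Gelfand–Tsetlin formulas like ours are known over $\mathbb R$ [GKL] and over finite fields [Ze], and our principal terms resemble the mirrors of Gu–Sharpe [GS]. The Möbius weights were suggested by canonical Brauer induction [Sn], and their cancellation is an instance of the closure argument in [Ro]. The symplectic transformation attached to $\rho$ is Teleman's [Te]. Microlocal methods of this kind go back to Nelson–Venkatesh [NV].

The proofs use the local Langlands correspondence. Our formula is a signed sum of integrals, not a single composition of Fourier transforms as in [Ja], and we do not deduce a Poisson summation formula from it.

### 1.2. Notation

Fix a nontrivial character $\psi$ of $F$. For a finite extension or étale algebra $L/F$, put $\psi_L=\psi\circ\mathrm{tr}$ and $\epsilon_L=\epsilon(\frac12,\mathrm{Ind}_L^F1,\psi)$. The measure $dy$ on $L$ is self-dual, and $d^\times y=dy/|y|$.

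Write $\mathcal L_L=W_L\times\mathrm{SL}_2(\mathbb C)$. A representation of $\mathcal L_L$ is *tempered* if $W_L$ has bounded image, and *of finite type* if $W_L$ has finite image. We identify the set $\mathcal P_n$ of tempered $n$-dimensional representations of $\mathcal L_F$ with the tempered dual of $\mathrm{GL}_n(F)$. This preserves central characters, duals and gamma factors of pairs [HT, He]. The subset $\mathcal P_n^v$ consists of the parameters trivial on the upper ramification group $W_F^v$. We use a finite Galois form of ${}^LH$.

A variety and its set of $F$-points have the same name. For a torus $S$, let $\check S$ be the dual torus and $\widehat S$ the group of unitary characters, with the dual Haar measure. The Mellin transform is $\hat u(\theta)=\int u\,\theta^{-1}$. We write $e_U$ for the probability Haar measure of a compact open subgroup $U$.

## 2. Gauss distributions on tori

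### 2.1. The multiplicative group

Let $L/F$ be a finite extension. For a character $\chi$ of $L^\times$ of finite order and $t\in\mathbb R$, put
$$k^+_{\chi,t}=\psi_L(y)\chi^{-1}(y)|y|^{1-t}d^\times y,\qquad k^-_{\chi,t}=\big(\psi_L(-1/y)-1\big)\chi^{-1}(y)|y|^{-t}d^\times y .$$
After convolution with any $e_U$, both vanish for large $|y|$ and grow polynomially at $0$. Such distributions can be pushed forward by norm maps and convolved with each other, using only integrals over compact sets.

**Lemma 2.1.1.** *Let $M$ be a representation of $\mathcal L_L$ of finite type, and let $s\in\{0,\frac12\}$. There is a finite convolution*
$$\kappa_{M,s}=C\cdot\mathop{\ast}_i\,(\mathrm N_{L_i/L})_*\,k^{\pm}_{\chi_i,t_i},\qquad |C|=1,\qquad\sum_i\pm[L_i:L]=\dim M,$$
*such that every $\kappa_{M,s}*e_U$ is a finite measure and $\hat\kappa_{M,s}(\theta)=\gamma(s,M\otimes\theta,\psi_L)$. The data $L_i,\chi_i,t_i$ and the signs do not depend on $\psi$.*

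*Proof.* For $\mathrm{Re}\,u\gg0$, Tate's functional equation gives
$$\int k^\pm_{\chi,t}\,\theta^{-1}|\cdot|^u=\gamma(t-u,\chi\theta,\psi_L)^{\pm1}.$$
For the minus sign, substitute $y\mapsto1/y$ and use $\gamma(s,\chi,\psi)\gamma(1-s,\chi^{-1},\psi^{-1})=1$. Subtracting $1$ from $\psi_L$ performs the analytic continuation.

The gamma factor of $M$ is that of the associated semisimple Weil representation $\bigoplus_jM_j|\cdot|^j$, where $j\in\frac12\mathbb Z$ and each $M_j$ has finite image. Apply Brauer's theorem to each $M_j$. By inductivity of gamma factors, we obtain a convolution of the stated form whose integral against $\theta^{-1}|\cdot|^u$ is $\gamma(s-u,M\otimes\theta,\psi_L)$. The constant $C$ is a product of Langlands constants.

Since $M$ is tempered, this function is holomorphic for $\mathrm{Re}\,u>s-1$. Its Laurent series in $q_L^{-u}$ therefore converges beyond the unit circle. Only finitely many $\theta$ are trivial on $U$, up to unramified twist. Hence $\kappa_{M,s}*e_U$ decays exponentially in the valuation of $y$. ∎

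### 2.2. Toric families

A *toric family* on an $F$-torus $S$ is a representation $V$ of $\mathcal L_F$ of finite type, together with a grading
$$V=\bigoplus_{\lambda\in X_*(S)}V_\lambda .$$
We require that $\mathrm{SL}_2$ preserve the grading and that $wV_\lambda=V_{w\lambda}$ for $w\in W_F$. Thus $\check S$ acts on $V$.

For $\theta\in\widehat S$, let $V_\theta$ be the twist of $V$ by the cocycle $W_F\to\check S$ corresponding to $\theta$. Twisting commutes with sums, tensor products and duals.

Let $L_\lambda$ be the field of definition of $\lambda$. Define $\nu_\lambda:L_\lambda^\times\to S$ by $\nu_\lambda(y)=\mathrm N_{L_\lambda/F}\lambda(y)$. Functoriality of the Langlands correspondence for tori gives
$$V_\theta=\bigoplus_{[\lambda]}\mathrm{Ind}_{L_\lambda}^F\big(V_\lambda\otimes(\theta\circ\nu_\lambda)\big),\qquad\det V_\theta=\det V\cdot(\theta\circ\iota_V).\tag{2.1}$$
Here $[\lambda]$ runs over Galois orbits, and $\iota_V=\sum_\lambda(\dim V_\lambda)\lambda$. Consequently $\gamma(s,V_\theta,\psi)$ is the Mellin transform of
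$$\kappa_{V,s}=\mathop{\ast}_{[\lambda]}\ \epsilon_{L_\lambda}^{\dim V_\lambda}\,(\nu_\lambda)_*\kappa_{V_\lambda,s}.\tag{2.2}$$
To define $\kappa_{V,s}*e_U$, smooth each factor by a small subgroup and then convolve finite measures.

A *Gauss distribution* on $S$ is a scalar multiple of a translate of a finite convolution of distributions $\nu_*\kappa_{M,s}$ and their adjoints. Here $\nu:\mathrm{Res}_{L/F}\mathbb G_m\to S$ is any homomorphism, and the adjoint of $u$ is $u^*(y)=\overline{u(y^{-1})}$. A Gauss distribution is thus a regularized integral of the kernels $k^\pm$ along the fibers of a homomorphism of tori.

## 3. The Plancherel measure as a sum over tori

### 3.1. Systems of imprimitivity

Let $\sigma$ be an irreducible tempered representation of $\mathcal L_K$, where $K/F$ is finite. A *system* for $\sigma$ is a direct sum decomposition whose summands, the *blocks*, are permuted by $\mathcal L_K$. The permutation action is transitive.

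A system $\Sigma$ determines a pair $(L,\sigma_\Sigma)$, up to isomorphism, with $\sigma=\mathrm{Ind}_L^K\sigma_\Sigma$. There are finitely many systems. Indeed, there are finitely many possible $L$, and a block is an irreducible $\mathcal L_L$-subspace of multiplicity one. The systems refining $\Sigma$ correspond to the systems for $\sigma_\Sigma$.

Define integers $c(\sigma)$, by induction on the dimension, through
$$\sum_\Sigma c(\sigma_\Sigma)=1.\tag{3.1}$$
The sum includes the system with one block. Equivalently, $c(\sigma)$ is the sum of the Möbius function $\mu(\Sigma,\hat1)$ over the poset of systems. The number $c(\sigma)$ is unchanged when $\sigma$ is twisted by a character. It is also unchanged when a representation of $W_K$ is tensored with an irreducible representation of $\mathrm{SL}_2$.

**Proposition 3.1.1.** *If $\dim\sigma=d$ and $c(\sigma)\neq0$, then the projective image of $W_K$ under $\sigma$ has order bounded in terms of $d$ alone. In particular, there are only finitely many such $\sigma$ up to twist.*

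*Proof.* We may assume that $\mathrm{SL}_2$ acts trivially and, after an unramified twist, that the image $\Delta$ is finite. We first prove the following claim.

> If $\Delta$ has a non-scalar normal abelian subgroup $B$ which stabilizes every block of every system, then $c(\sigma)=0$.

The eigenspaces of $B$ form a system $\Sigma_B$ with more than one block. Subtracting (3.1) for $\sigma_{\Sigma_B}$ from (3.1) for $\sigma$ gives
$$\sum_{\Sigma\text{ not refining }\Sigma_B}c(\sigma_\Sigma)=0.$$
Suppose that $\Sigma$ does not refine $\Sigma_B$. Then $B$ is non-scalar on each block of $\Sigma$, by normality and transitivity. So $\sigma_\Sigma$ satisfies the hypothesis of the claim. By induction on the dimension, all terms of the sum vanish except possibly $c(\sigma)$. This proves the claim.

By Jordan's theorem, $\Delta$ has a normal abelian subgroup $A$ of index at most a constant $j(d)$. The subgroup $B=\{a^{d!}:a\in A\}$ is normal and stabilizes all blocks. If $c(\sigma)\ne0$, it must be scalar. Since $A$ is diagonalizable, the projective image of $\Delta$ then has order at most $j(d)(d!)^d$.

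For the last assertion, $K$ has finitely many extensions of bounded degree, and a finite group has finitely many irreducible projective representations. ∎

For example, $c(\sigma)=1$ when $\sigma$ is a character. When $d=2$, we have $c(\sigma)=1$, $0$ or $-2$, according as $\sigma$ is induced from zero, one or three quadratic extensions.

### 3.2. The integration formula

Let $Z(\sigma)$ be the finite group of characters $\theta$ with $\sigma\otimes\theta\simeq\sigma$. Give the set $\mathrm{Irr}(K)$ of irreducible tempered representations of $\mathcal L_K$ the measure $dm$ whose restriction to a twist class is
$$h\mapsto|Z(\sigma)|^{-1}\int_{\widehat{K^\times}}h(\sigma\otimes\theta)\,d\theta.$$
For the Haar measure $|\det g|^{-n}\prod dg_{ij}$, the Plancherel measure of $\mathrm{GL}_n(F)$ is given by
$$\int_{\mathcal P_n}h\,d\mu=\sum_\ell\frac1{\ell!}\int h(\phi)\,\big|\gamma(0,\mathrm{End}\,\phi\ominus1^{\ell},\psi)\big|\,dm(\phi_1)\cdots dm(\phi_\ell).\tag{3.2}$$
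The integral is over $\phi=\phi_1\oplus\dots\oplus\phi_\ell$ of dimension $n$. This is the formula of Shahidi and Silberger–Zink, in the form of [HII] and [BP1, §2.13].

Choose representatives for the isomorphism classes of finite extensions $K/F$. Choose representatives of finite type for the twist classes in $\mathrm{Irr}(K)$, taking $\sigma=1$ for the class of characters.

A *type of size $n$* is a sequence $\mathfrak t=(K_i,\sigma_i)_{i=1}^\ell$ of such representatives with
$$c(\sigma_i)\neq0,\qquad\sum_i[K_i:F]\dim\sigma_i=n.$$
By Proposition 3.1.1, there are finitely many types of each size. We call $\mathfrak t$ *principal* if all $\sigma_i=1$. Put
$$K=\prod K_i,\qquad S_{\mathfrak t}=K^\times,\qquad V_{\mathfrak t}=\bigoplus\mathrm{Ind}_{K_i}^F\sigma_i,\qquad w_{\mathfrak t}=\frac1{\ell!}\prod_i\frac{c(\sigma_i)}{|\mathrm{Aut}(K_i/F)|\,|Z(\sigma_i)|}.$$

The blocks make $V_{\mathfrak t}$ a toric family on $S_{\mathfrak t}$, with $V_{\mathfrak t,\theta}=\bigoplus\mathrm{Ind}(\sigma_i\otimes\theta_i)$. By (3.1), every element of $\mathcal P_n$ has this form for some $\mathfrak t$ and $\theta$. The block scalars form a copy of $\mathrm{Ind}_K^F1$ in $\mathrm{End}\,V_{\mathfrak t}$. Let $V^\flat_{\mathfrak t}$ be the quotient family.

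**Theorem 3.2.1.** *For every continuous, compactly supported function $h$ on $\mathcal P_n$,*
$$\int_{\mathcal P_n}h\,d\mu=\sum_{\mathfrak t}w_{\mathfrak t}\int_{\widehat S_{\mathfrak t}}h(V_{\mathfrak t,\theta})\,D_{\mathfrak t}(\theta)\,d\theta,$$
*where*
$$D_{\mathfrak t}(\theta)=\epsilon_K\,\det V_{\mathfrak t,\theta}(-1)^{n-1}\,\gamma(0,V^\flat_{\mathfrak t,\theta},\psi).$$
*In particular, each density $D_{\mathfrak t}$ is the Mellin transform of a Gauss distribution.*

*Proof.* For a tempered self-dual $M$, the quotient $\gamma(0,M,\psi)/\epsilon(\frac12,M,\psi)$ is a positive multiple of $L(1,M)/L(0,M)$. It is therefore nonnegative, and it vanishes when $M$ contains the trivial representation. Also $\epsilon(\frac12,\mathrm{End}\,\phi,\psi)=\det\phi(-1)^{n-1}$ by [BH]. Hence $D_{\mathfrak t}(\theta)=|\gamma(0,V^\flat_{\mathfrak t,\theta},\psi)|$.

We claim that, for $h$ on $\mathrm{Irr}(F)$,
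$$\int_{\mathrm{Irr}(F)}h(\phi)|\gamma(0,\mathrm{End}\,\phi\ominus1)|\,dm=\sum_K\frac1{|\mathrm{Aut}\,K|}\int_{\mathrm{Irr}(K)}c(\sigma)h(\mathrm{Ind}\,\sigma)\,|\gamma(0,\mathrm{End}(\mathrm{Ind}\,\sigma)\ominus\mathrm{Ind}\,1)|\,dm.\tag{3.3}$$
The sum is over fields. Where $\mathrm{Ind}\,\sigma$ is reducible, the gamma factor on the right vanishes, since the trivial representation occurs at least twice in $\mathrm{End}(\mathrm{Ind}\,\sigma)$ and once in $\mathrm{Ind}\,1$.

Elsewhere, induction is a local homeomorphism with finite fibers, because it takes $\sigma|\cdot|_K^{it}$ to $(\mathrm{Ind}\,\sigma)|\cdot|_F^{it}$. In the coordinate $t$ we have
$$dm=\frac{\log q_K}{\mathrm{vol}(\mathcal O_K^\times)}\,\frac{dt}{2\pi},\qquad\text{while}\qquad\gamma(s,1,\psi_K)=\frac{\log q_K}{\mathrm{vol}(\mathcal O_K^\times)}\,s+O(s^2).$$
The same holds for $F$. So the measure on $\mathrm{Irr}(K)$ is $|\gamma(0,\mathrm{Ind}\,1\ominus1)|$ times the pullback of the measure on $\mathrm{Irr}(F)$.

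The right side of (3.3) is therefore the left side with the integrand multiplied by
$$\sum_K\frac1{|\mathrm{Aut}\,K|}\sum_{\mathrm{Ind}\,\sigma\simeq\phi}c(\sigma).$$
By Mackey's criterion, $\mathrm{Aut}\,K$ acts freely on these $\sigma$. The orbits, for all $K$, are the systems for $\phi$. The multiplier is thus $1$ by (3.1), which proves (3.3).

Apply (3.3) to each $\phi_i$ in (3.2), absorbing the factors $\gamma(0,\phi_i\otimes\phi_j^\vee)$ with $i\ne j$ into $h$. Writing $dm$ in terms of characters gives the theorem. ∎

For large $v$, let $U_{\mathfrak t,v}\subset S_{\mathfrak t}$ be the image of $W_F^v$ under the reciprocity maps of the $K_i$. It is a compact open subgroup. The parameter $V_{\mathfrak t,\theta}$ lies in $\mathcal P_n^v$ exactly when $\theta$ is trivial on $U_{\mathfrak t,v}$. In particular, $\mathcal P_n^v$ is compact and open.

## 4. Formula for the transfer operators

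### 4.1. The Bessel transform

Let $G_n=\mathrm{GL}_n(F)$, with diagonal torus $A_n$ and upper unipotent subgroup $N=N_n$. Put $\psi_N(u)=\psi(\sum u_{i,i+1})$ and $\delta(a)=\prod_{i<j}|a_i/a_j|$, and let $w_n$ be the antidiagonal permutation matrix. The orbital integrals of $\Phi\in C_c^\infty(N\backslash G_n,\psi_N)$, normalized as half-densities, are
$$O\Phi(a)=\delta^{1/2}(a)\int_N\Phi(w_nau)\,\psi_N^{-1}(u)\,du .$$
Functions $\Phi$ supported on the open Bruhat cell give all of $C_c^\infty(A_n)$.

Embed $G_{n-1}$ in the upper left corner of $G_n$. Equip the Whittaker model of $\phi\in\mathcal P_n$ with the invariant inner product $\int_{N_{n-1}\backslash G_{n-1}}W\overline{W'}$. Let $\Phi_\phi$ be the Whittaker function satisfying
$$\langle\Phi_\phi,W\rangle=\int_{N\backslash G_n}\Phi\,\overline W\quad\text{for all }W.$$
The *Bessel distribution* of $\phi$ is $\Phi\mapsto\Phi_\phi(1)$. We use the following results.

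(a) For $\Phi$ in the Harish-Chandra Schwartz space of $(N\backslash G_n,\psi_N)$, one has $\Phi=\int\Phi_\phi\,d\mu(\phi)$ pointwise. This decomposition is the Plancherel decomposition of $L^2(N\backslash G_n,\psi_N)$ [BP1, §2.14].

(b) The restriction to $G_{n-1}$ of a tempered Whittaker function lies in the Harish-Chandra Schwartz space [BP1, §2.15].

(c) The rule $O\Phi\mapsto(\phi\mapsto\Phi_\phi(1))$ extends to a unitary isomorphism $\mathfrak B:L^2(A_n)\to L^2(\mathcal P_n,\mu)$. The functions $\phi\mapsto\Phi_\phi(1)$ are exactly the regular functions of the cuspidal support that live on finitely many Bernstein components. These are the local Kuznetsov formula and the Paley–Wiener theorem of [BP2, §2].

For $H$, we apply all constructions to each factor over its own field $E_i$. For $f\in C_c^\infty(A_G)$, define the distribution $\mathcal T_{r,\rho}f$ on $A_H$ by
$$\langle\mathcal T_{r,\rho}f,f'\rangle=\int_{\mathcal P_H}\gamma(\tfrac12,\rho\circ\phi,\psi)\,\mathfrak Bf(r\circ\phi)\,\overline{\mathfrak Bf'(\phi)}\,d\mu(\phi),\qquad f'\in C_c^\infty(A_H).\tag{4.1}$$
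The transfer operator is $\mathcal T_{r,0}$. The Hankel transform is $\mathcal T_{\mathrm{id},\rho}$, which is unitary. For the standard representation it is inverse to the transform in [Sa3, §4].

A type for $H$ is a tuple of types, one for each factor. The corresponding parameters are the twists of a fixed parameter by cocycles valued in the torus $\check S_{\mathfrak t}\subset\check H$ of block scalars. Composing with $r$ and $\rho$, and grading by the weights of $\check S_{\mathfrak t}$, gives toric families $rV_{\mathfrak t}$ and $\rho V_{\mathfrak t}$.

**Remark 4.1.1.** Suppose that $r$ has finite kernel on $\check H$. Then the weights of $rV_{\mathfrak t}$ span $X_*(S_{\mathfrak t})\otimes\mathbb Q$, so a bound on the conductors of the $\theta\circ\nu_\lambda$ bounds the conductor of $\theta$. Hence $\phi\mapsto r\circ\phi$ is proper, and $\mathcal T_{r,\rho}f$ lies in $L^2(A_H)$. By (c), the operator $\mathcal T_{r,0}$ then extends to all orbital integrals $O\Phi$ and takes them to orbital integrals for $H$.

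### 4.2. The Gelfand–Tsetlin formula

For $\phi\in\mathcal P_n$ and $\phi'\in\mathcal P_{n-1}$, put
$$\Gamma(\phi,\phi')=\det\phi'(-1)^{n-1}\,\gamma(\tfrac12,\phi\otimes\phi'^\vee,\psi).$$
This has absolute value $1$. For $f\in C_c^\infty(A_n)$ and a character $\omega$ of $F^\times$, put
$$f_\omega(b)=|\det b|^{1/2}\int_{F^\times}f(zb,z)\,\omega^{-1}(z)\,d^\times z,\qquad b\in A_{n-1}.$$

**Theorem 4.2.1.** *For $f\in C_c^\infty(A_n)$ and $\phi\in\mathcal P_n$,*
$$\mathfrak Bf(\phi)=\int_{\mathcal P_{n-1}}\overline{\Gamma(\phi,\phi')}\ \mathfrak Bf_{\det\phi}(\phi')\,d\mu(\phi').\tag{4.2}$$
*Consequently, for all $v$ large in terms of $f$ alone, $\mathfrak Bf(\phi)=\int_{A_n}f\,\overline{J^v_\phi}$, where*
$$J^v_\phi(a)=\delta^{1/2}(a)\int_{\mathcal P_1^v\times\dots\times\mathcal P^v_{n-1}}\ \prod_{k=1}^n\det\phi_k\Big(\frac{a_k}{a_{k+1}}\Big)\prod_{k=1}^{n-1}\Gamma(\phi_{k+1},\phi_k)\,d\mu(\phi_k).\tag{4.3}$$
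*Here $\phi_n=\phi$ and $a_{n+1}=1$.*

*Proof.* Let $\beta=\left(\begin{smallmatrix}0&1\\ I_{n-1}&0\end{smallmatrix}\right)$, and let $W$ be a Whittaker function of $\phi$. In the functional equation of [JPSS, Theorem 2.7], take $s=\frac12$ and substitute $h\mapsto w_{n-1}\,{}^th^{-1}$. It becomes
$$\int_{N_{n-1}\backslash G_{n-1}}W(\beta h)\overline{W'(h)}\,dh=\Gamma(\phi,\phi')\int_{N_{n-1}\backslash G_{n-1}}W(h)\overline{W'(h)}\,dh,$$
for every Whittaker function $W'$ of $\phi'\in\mathcal P_{n-1}$.

Let $\Gamma_\phi$ be the unitary operator on $L^2(N_{n-1}\backslash G_{n-1},\psi_N)$ with spectral multiplier $\Gamma(\phi,\cdot)$. Apply (b) to $W$ and to $g\mapsto W(w_n{}^tg^{-1})$. Then (a) shows that
$$W(\beta\,\cdot)=\Gamma_\phi\big(W|_{G_{n-1}}\big).$$

Let $U\subset N$ be the subgroup of the last column. The elements $z\beta hu$, with $z$ central, $h\in N_{n-1}\backslash G_{n-1}$ and $u\in U$, form an open subset of $N\backslash G_n$. On this subset the measure is $|\det h|\,d^\times z\,dh\,du$.

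Choose $\Phi$ supported on the open Bruhat cell with $O\Phi=f$. Put $\omega=\det\phi$ and
$$\Psi_u(h)=|\det h|\int\Phi(z\beta hu)\,\omega^{-1}(z)\,d^\times z .$$
This is locally constant and compactly supported in $u$. Since $W(hu)=\psi_N(huh^{-1})W(h)$, we get
$$\int\Phi\,\overline W=\int_U\big\langle\Psi_u,W(\beta\,\cdot\,u)\big\rangle\,du=\int_{N_{n-1}\backslash G_{n-1}}\Big(\int_U(\Gamma_\phi^{-1}\Psi_u)(h)\,\psi_N^{-1}(huh^{-1})\,du\Big)\overline{W(h)}\,dh .$$
The restrictions of the functions $W$ include all of $C_c^\infty(N_{n-1}\backslash G_{n-1},\psi_N)$. So the inner integral equals $\Phi_\phi(h)$.

Take $h=1$ and put $\Psi=\int_U\Psi_u\,\psi_N^{-1}(u)\,du$. Then, by (a),
$$\Phi_\phi(1)=(\Gamma_\phi^{-1}\Psi)(1)=\int\overline{\Gamma(\phi,\phi')}\,\Psi_{\phi'}(1)\,d\mu(\phi').$$
Finally, $w_n\,\mathrm{diag}(zb,z)=z\beta w_{n-1}b$ and $\delta(zb,z)=\delta(b)|\det b|$. Hence $O\Psi=f_\omega$, which proves (4.2).

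Now iterate, ending with $\mathfrak Bf(\chi)=\hat f(\chi)$ for $n=1$. As the central characters vary, the functions on $A_k$ produced by the iteration stay in a fixed finite-dimensional space. By (c), their Bessel transforms are supported in one set $\mathcal P_k^v$. We may therefore truncate every integral and apply Fubini's theorem. The factors $|\det b|^{1/2}$ multiply to $\delta^{1/2}(a)$. ∎

### 4.3. The kernel

To lighten the notation, let $H=\mathrm{Res}_{E/F}\mathrm{GL}_m$. For a product, repeat the data belonging to $H$ once for each factor.

A *pattern* $\mathfrak p$ consists of types $\mathfrak t_1,\dots,\mathfrak t_m$ over $E$ and types $\mathfrak u_1,\dots,\mathfrak u_{n-1}$ over $F$, where each index is the size of the type. Let $S_{\mathfrak p}$, $w_{\mathfrak p}$ and $U_{\mathfrak p,v}$ be the products of the corresponding tori, weights and subgroups.

A character $\theta$ of $S_{\mathfrak p}$ determines parameters $\phi_k=V_{\mathfrak t_k,\theta}$ for $k\le m$ and $\phi'_k=V_{\mathfrak u_k,\theta}$ for $k<n$. Put $\phi_n'=r\circ\phi_m$. By (2.1), there are a homomorphism $\iota_{\mathfrak p}:A_H\times A_G\to S_{\mathfrak p}$ and a character $\eta_{\mathfrak p}$ of finite order such that
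$$\prod_{k=1}^m\det\phi_k\Big(\frac{a_k}{a_{k+1}}\Big)\prod_{k=1}^n\det\phi'_k\Big(\frac{b_k}{b_{k+1}}\Big)^{-1}=\eta_{\mathfrak p}(a,b)\,\theta\big(\iota_{\mathfrak p}(a,b)\big).$$
By (2.2), there is a Gauss distribution $\kappa_{\mathfrak p}$ on $S_{\mathfrak p}$ with Mellin transform
$$\gamma(\tfrac12,\rho\circ\phi_m,\psi)\prod_{k=1}^mD_{\mathfrak t_k}(\theta)\prod_{k=1}^{m-1}\Gamma(\phi_{k+1},\phi_k)\prod_{k=1}^{n-1}D_{\mathfrak u_k}(\theta)\,\overline{\Gamma(\phi'_{k+1},\phi'_k)}.\tag{4.4}$$

**Theorem 4.3.1.** *For every $r$ and $\rho$, the kernel of $\mathcal T_{r,\rho}$ is the distribution*
$$K(a,b)=\lim_{v\to\infty}\ \delta_H^{1/2}(a)\,\delta_G^{1/2}(b)\sum_{\mathfrak p}w_{\mathfrak p}\,\eta_{\mathfrak p}(a,b)\,\big(\kappa_{\mathfrak p}*e_{U_{\mathfrak p,v}}\big)\big(\iota_{\mathfrak p}(a,b)\big).$$
*The sum is over the finitely many patterns. On each test function on $A_H\times A_G$, the limit is attained for large $v$.*

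*Proof.* Fix $f$ and $f'$, and take $v$ large. In (4.1) we may restrict $\phi$ to $\mathcal P_H^v$, which contains the support of $\mathfrak Bf'$. Substitute (4.3) for both Bessel transforms. This gives an integral of a continuous function over a compact set.

Apply Theorem 3.2.1 to each Plancherel measure. The contribution of $\mathfrak p$ to the kernel is $\delta_H^{1/2}\delta_G^{1/2}\,w_{\mathfrak p}\,\eta_{\mathfrak p}$ times
$$\int\hat\kappa_{\mathfrak p}(\theta)\,\theta\big(\iota_{\mathfrak p}(a,b)\big)\,d\theta,$$
where the integral is over the characters trivial on $U_{\mathfrak p,v}$. Mellin inversion gives the stated formula. ∎

**Example 4.3.2.** Let $E/F$ be any extension of degree $n$, and let $\theta$ be a character of $E^\times$. Applying Theorem 3.2.1 to (4.3) gives the Bessel function of the automorphic induction of $\theta$.

The principal terms are indexed by étale algebras $K_k$ of degree $k$, with $K_n=E$, and have weight $\prod_{k<n}|\mathrm{Aut}\,K_k|^{-1}$. Write $K_k\otimes K_k=K_k\times K_k^\flat$, and let $\mathrm N_1,\mathrm N_2:K_k^\flat\to K_k$ be the two norms. Put $\eta_k=\det\mathrm{Ind}_{K_k}^F1$. Up to a root of unity, the term is the regularized integral
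$$\delta^{1/2}(a)\prod_k\eta_k\Big(\frac{a_k}{a_{k+1}}\Big)\int\theta\Big(\frac{a_n}{\mathrm N_Ey_{n-1}}\Big)\prod_{k<n}\psi(\mathrm{tr}\,y_k+\mathrm{tr}\,z_k)\,|y_k|^{1/2}|z_k| .$$
It is taken over $y_k\in(K_{k+1}\otimes K_k)^\times$ and $z_k\in(K_k^\flat)^\times$, subject to
$$\frac{\mathrm N_{K_k}y_{k-1}}{\mathrm N_{K_k}y_k}\cdot\frac{\mathrm N_1z_k}{\mathrm N_2z_k}=-\frac{a_k}{a_{k+1}}\qquad(1\le k<n,\ y_0=1).$$

**Example 4.3.3.** There are four kinds of types of size $2$:

- the quadratic étale algebras $K$, with weight $\frac12$;
- the Steinberg parameter, with weight $1$;
- the triply imprimitive parameters, with weight $-\frac12$;
- the primitive parameters of $W_F$, with weight $1$. These occur only for $p=2$.

For the first kind, (4.3) gives the familiar formula
$$J_{\mathrm{Ind}\,\theta}(a)=\epsilon_K\,\eta_K(a_2)\int_{\mathrm Nt=-a_1a_2}\theta(t)\,\psi(-\mathrm{tr}\,t/a_1)\,dt,\qquad\eta_K=\det\mathrm{Ind}_K^F1.$$
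For the others it gives $J_\sigma(a)=\delta^{1/2}(a)\det\sigma(a_2)\,\kappa_{\sigma,1/2}(-a_2/a_1)$.

## 5. Quantization

### 5.1. Phase space and the main theorem

We now replace $\psi$ everywhere by $\psi_\hbar(y)=\psi(y/\hbar)$, and let $\hbar\in F^\times$ tend to $0$. The types and their weights do not change.

Let $S$ be a torus with Lie algebra $\mathfrak s$, so that $T^*S=S\times\mathfrak s^*$. For $S=K^\times$ we identify $\mathfrak s^*$ with $K$ by the trace. Let $Y\subset\mathfrak s^*$ be compact, open, and invariant under a lattice $\Lambda$. For small $\hbar$, we say that $\theta\in\widehat S$ has *frequency in $Y$* if, for some $x\in Y$,
$$\theta(\exp t)=\psi_\hbar(\langle x,t\rangle)\qquad\text{for all }t\in\hbar\Lambda^\perp .$$
Here $\Lambda^\perp$ is the dual lattice for $\psi$. Let $e_Y$ be the measure whose Mellin transform is the indicator function of these characters. Its support shrinks to $1$ as $\hbar\to0$.

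For $U\subset S$ compact and open, let $\mathcal D_\hbar(U\times Y)$ be the space of functions $u$ supported on $U$ with $u*e_Y=u$. For a compact open $\Omega\subset T^*S$, partition $\Omega$ into such products and take the direct sum. For small $\hbar$, the resulting space $\mathcal D_\hbar(\Omega)$ is independent of the choices. Counting cosets of lattices gives
$$\dim\mathcal D_\hbar(\Omega)=|\hbar|^{-\dim S}\,\mathrm{vol}(\Omega),\tag{5.1}$$
where vol is the symplectic volume.

To a point $\xi=(a,p)\in T^*A_n$, attach the polynomials
$$P_0=1,\qquad P_1=T-p_1,\qquad P_{k+1}=(T-p_{k+1})P_k-\frac{a_{k+1}}{a_k}P_{k-1}.$$
Consecutive polynomials are coprime. Let $\mathcal O_n\subset T^*A_n$ be the open set where $P_1,\dots,P_{n-1}$ are separable. Let $\mathcal O_n^{\mathrm{reg}}$ be the subset where $P_n$ is also separable.

The points of the regular centralizer over the regular semisimple locus are the isomorphism classes of triples $(K,g,x)$. Here $K$ is an étale algebra of degree $n$, $x$ generates $K$, and $g\in K^\times$. The following coordinates are classical for the Toda lattice [Mo].

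**Lemma 5.1.1.** *The rule*
$$K=F[T]/(P_n),\qquad x=T,\qquad g=a_n/P_{n-1}(x)$$
*is a symplectic open embedding of $\mathcal O_n^{\mathrm{reg}}$ into the space of such triples.*

*Proof.* The triple determines $P_n$ and $P_{n-1}/a_n$. It therefore determines $\xi$, by the Euclidean algorithm.

Over $\overline F$, let $x_j$ and $x_i'$ be the roots of $P_n$ and $P_{n-1}$. Put $g_j=a_n/P_{n-1}(x_j)$ and $g_i'=a_{n-1}/P_{n-2}(x'_i)$, so that $P_n(x_i')=-a_n/g_i'$. Summing the identities $d(x_j-x_i')\wedge d\log(x_j-x'_i)=0$ gives
$$\sum_jdx_j\wedge d\log P_{n-1}(x_j)=\sum_idx_i'\wedge d\log P_n(x'_i).$$
Since $\sum x_j-\sum x_i'=p_n$, it follows that
$$\sum_jdx_j\wedge d\log g_j=dp_n\wedge d\log a_n+\sum_idx'_i\wedge d\log g'_i .$$
By induction the map is symplectic, hence étale. ∎

Let $V$ be a toric family on $S$, and let $x\in\mathfrak s^*$. Write $x_\lambda=\langle\lambda,x\rangle$, and put
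$$Q_V(x)=\prod_\lambda(T-x_\lambda)^{\dim V_\lambda},\qquad s_V(x)=\prod_{\lambda\neq0}\lambda(x_\lambda)^{\dim V_\lambda},\qquad g_V(\xi,x)=\prod_\lambda\lambda\Big(\frac{a_n}{P_{n-1}(x_\lambda)}\Big)^{\dim V_\lambda}.$$
The products run over all weights of $V$, so they are defined over $F$. The point $s_V(x)\in S$ is defined when no nonzero weight vanishes at $x$. The point $g_V(\xi,x)\in S$ is defined when $Q_V(x)=P_n$.

Let $S$ be a maximal torus of $H$, and let $V$ be the family of the corresponding principal type. We say that $(g,x)\in T^*S$ is *related* to $\xi\in\mathcal O_n$ if
$$Q_{rV}(x)=P_n(\xi),\qquad g=s_{\rho V}(x)\,g_{rV}(\xi,x).\tag{5.2}$$
For $\rho=0$ this is the natural correspondence between regular centralizers: $x$ is pushed forward by $r$, and $g$ is pulled back by the dual map of tori. For $r=\mathrm{id}$ it is the graph of Teleman's shift $\tau_\rho:(g,x)\mapsto(s_{\rho V}(x)g,x)$.

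**Theorem 5.1.2.** *Suppose that $r$ has finite kernel on $\check H$. Let $\Omega\subset\mathcal O_n$ and $\Omega'\subset\mathcal O_H^{\mathrm{reg}}$ be compact and open. Assume that, whenever $Q_{rV}(x)=P_n(\xi)$ with $\xi\in\Omega$:*

- *the element $x$ is regular, and no nonzero weight of $\rho$ vanishes at $x$;*
- *the related point $(g,x)$ lies in $\Omega'$.*

*Then, for all sufficiently small $\hbar$,*
$$\mathcal T_{r,\rho}\,\mathcal D_\hbar(\Omega)\subset\mathcal D_\hbar(\Omega').$$
*For the Hankel transform, under the same assumptions,*
$$\mathcal T_{\mathrm{id},\rho}\,\mathcal D_\hbar(\Omega)=\mathcal D_\hbar(\tau_\rho\Omega).$$

The proof occupies the rest of the section.

### 5.2. Gauss distributions in the limit

**Lemma 5.2.1.** *Let $M$ be as in Lemma 2.1.1, of dimension $d\ge1$, and let $x\in L$. Given a neighborhood of $x^d$ in $L$, there is a ball $Y\ni x$ such that $\kappa_{M,s}*e_Y$ is supported in that neighborhood for all small $\hbar$.*

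*Proof.* Let $Y$ have small radius $\varepsilon$. First suppose that $x\ne0$.

For small $\hbar$, the value of $k^+_{\chi,t}*e_Y$ at $y$ is a multiple of the average of
$$\psi_\hbar\big(\mathrm{tr}(ye^{-z}+xz)\big)$$
over a lattice of $z$ of radius comparable to $|\hbar|/\varepsilon$. Suppose that $|y-x|$ exceeds a large constant times $\varepsilon$. Translate $z$ by elements $z'$ of size comparable to $|\hbar|/|y-x|$. This multiplies the integrand by the nontrivial character $\psi_\hbar(\mathrm{tr}((x-y)z'))$, because the quadratic error is $O(|\hbar|^2)$ uniformly in $y$. So the average vanishes, and the support is near $x$.

For $k^-$, the term $-1$ is killed by $e_Y$, since $0\notin Y$. The same argument then places the support near $x^{-1}$.

Composition with $\mathrm N_{L_i/L}$ takes frequencies near $x\in L$ to frequencies near $x\in L_i$. Hence $\kappa_{M,s}*e_Y$ is supported near $\prod_i x^{\pm[L_i:L]}=x^d$.

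Now let $x=0$, and measure $\varepsilon$ with $|\cdot|_L$. If $\theta$ has frequency in $Y$, its conductor satisfies $q_L^{a(\theta)}\le C\varepsilon/|\hbar|_L$. Moreover $a(M\otimes\theta)\le d\,a(\theta)+C$.

Consider $\gamma(s-u,M\otimes\theta,\psi_{\hbar,L})$ as a function of $u$. Its epsilon factor is a multiple of $q_L^{uk}$, with $q_L^k\le C'\varepsilon^d$. The inverse $L$-factor is a polynomial in $q_L^u$ of degree at most $d$. The other $L$-factor is a power series in $q_L^{-u}$. A monomial $q_L^{uj}$ corresponds to $|y|_L=q_L^j$. So the support lies in $|y|_L\le C''\varepsilon^d$. ∎

By (2.2), we obtain the following rule at points where $s_V$ is defined. Multiplying Mellin transforms by $\gamma(s,V_\theta,\psi_\hbar)$ moves functions localized near $(g,x)$ to functions localized near $(s_V(x)g,x)$. The complex conjugate multiplier translates by $s_V(x)^{-1}$ instead. The multiplier $\theta(t)$ translates by $t^{-1}$.

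### 5.3. The Bessel transform in the limit

**Lemma 5.3.1.** *Let $V$ be an $n$-dimensional toric family whose weights span $X_*(S)\otimes\mathbb Q$, and let $\Omega\subset T^*A_n$ be compact and open. There is a compact open $Y\subset\mathfrak s^*$ with the following property. For small $\hbar$ and $f\in\mathcal D_\hbar(\Omega)$, we have $\mathfrak Bf(V_\theta)=0$ unless $\theta$ has frequency in $Y$.*

*Proof.* Let $\mathcal K$ be the principal congruence subgroup of level $v=\mathrm{ord}(\hbar)+C$. Take $C$ large, depending only on $\Omega$. Then $f$ is invariant under $A_n\cap\mathcal K$. Also, $\psi_{\hbar,N}$ is trivial on the intersections of $N$ with $\mathcal K$ and with $(w_na)\mathcal K(w_na)^{-1}$, for every $a$ in the projection of $\Omega$.

Consider the right $\mathcal K$-invariant test function supported on $Nw_na\mathcal K$. By the Iwahori factorization, its orbital integral is a nonzero multiple of the indicator function of $a(A_n\cap\mathcal K)$. Thus $f=O\Phi$ for some right $\mathcal K$-invariant $\Phi$.

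If $\mathfrak Bf(\phi)\ne0$, then $\phi$ has a nonzero $\mathcal K$-fixed vector. Since the local Langlands correspondence preserves depth [ABPS], $\phi$ is trivial on $W_F^v$.

For $\phi=V_\theta$, formula (2.1) shows that each $\theta\circ\nu_\lambda$ is trivial on $1+\hbar\varpi^{C'}\mathcal O_{L_\lambda}$, with $C'$ independent of $\hbar$. The differentials of the $\nu_\lambda$ together surject onto $\mathfrak s$. This bounds the frequency of $\theta$. ∎

**Proposition 5.3.2.** *Let $V$ be any $n$-dimensional toric family on $S$. Let $\Omega\subset\mathcal O_n$ and $Y\subset\mathfrak s^*$ be compact and open. Let $\Omega'\subset T^*S$ be a compact open set containing all the points*
$$\big(g_V(\xi,x),x\big)\qquad\text{with }\xi\in\Omega,\quad x\in Y,\quad Q_V(x)=P_n(\xi).$$
*For small $\hbar$ and $f\in\mathcal D_\hbar(\Omega)$, the function $\theta\mapsto\mathfrak Bf(V_\theta)$, cut off to frequencies in $Y$, is the Mellin transform of an element of $\mathcal D_\hbar(\Omega')$.*

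*Proof.* By compactness, it suffices to treat small neighborhoods $\Omega$ and $Y$ of given points $\xi=(a,p)$ and $x$. We must show that the inverse Mellin transform vanishes unless $Q_V(x)=P_n$, and that in that case it is supported near $g_V(\xi,x)$. Here "near" means in a prescribed neighborhood, once $\Omega$ and $Y$ are small and then $\hbar$ is small. We use induction on $n$.

*The center.* By linearity, assume that $f(zb,z)=f''(z)f'(b)$. The function $f''$ is localized near $(a_n,\sum p_i)$. The function $f'$ is localized near
$$\xi'=\big((a_i/a_n)_{i<n},\,(p_i)_{i<n}\big).$$
The point $\xi'$ has the same polynomials $P_1,\dots,P_{n-1}$ as $\xi$. The factor $|\det b|^{1/2}$ is constant on the support of $f'$, and we ignore it.

Let $u''$ be the function on $S$ whose Mellin transform is $\hat f''(\det V_\theta)$, cut off to $Y$. By (2.1), it is supported near $\iota_V(a_n)$. It vanishes unless
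$$\sum_\lambda(\dim V_\lambda)\,x_\lambda=\sum_ip_i.\tag{5.3}$$
This proves the case $n=1$.

*The lower rows.* For $n>1$, formula (4.2) and Theorem 3.2.1 give
$$\mathfrak Bf(V_\theta)=\hat f''(\det V_\theta)\sum_{\mathfrak t}w_{\mathfrak t}\int_{\widehat S_{\mathfrak t}}\overline{\Gamma(V_\theta,V_{\mathfrak t,\theta'})}\,D_{\mathfrak t}(\theta')\,\mathfrak Bf'(V_{\mathfrak t,\theta'})\,d\theta'.\tag{5.4}$$
By Lemma 5.3.1 and the inductive hypothesis, only frequencies near the finitely many $x'$ with $Q_{V_{\mathfrak t}}(x')=P_{n-1}$ contribute. Since $P_{n-1}$ is separable, $\mathfrak t$ is principal and $x'$ generates its algebra $K$. We treat one such $x'$ at a time.

The corresponding part of $\mathfrak Bf'(V_{\mathfrak t,\theta'})$ is the Mellin transform of a function on $K^\times$ supported near
$$g'=\frac{a_{n-1}}{a_nP_{n-2}(x')}.$$
Multiplication by $D_{\mathfrak t}$ does not move this point. Indeed, $s_{V_{\mathfrak t}^\flat}(x')=(-1)^{n-2}$, and this cancels the translation coming from the sign in $D_{\mathfrak t}$. Call the resulting function $u'$.

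*The top row.* Convolve $u''\otimes u'$, on $S\times K^\times$, with the Gauss distribution whose Mellin transform is $\overline\Gamma$. The integral over $\theta'$ in (5.4) restricts the result to $S\times\{1\}$.

The weights of $V\otimes V_{\mathfrak t}^\vee$ take the values $x_\lambda-x_i'$, where $x_i'$ runs over the conjugates of $x'$. Apply Lemma 5.2.1 to each of them, including any that vanish. On the support of the convolution, the $K^\times$-coordinate is then near the element
$$(-1)^{n-1}g'\prod_\lambda(x_\lambda-x')^{\dim V_\lambda}=-\frac{a_{n-1}\,Q_V(x)(x')}{a_n\,P_{n-2}(x')}\ \in K .$$
The restriction therefore vanishes unless this element is $1$, that is, unless
$$Q_V(x)\equiv-\frac{a_n}{a_{n-1}}P_{n-2}\equiv P_n\pmod{P_{n-1}}.$$
By (5.3), the monic polynomials $Q_V(x)$ and $P_n$ also have the same coefficient of $T^{n-1}$. Hence they are equal.

In that case no $x_\lambda-x'_i$ vanishes, since $P_n$ and $P_{n-1}$ are coprime. By Lemma 5.2.1 again, the $S$-coordinate of the support is near
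$$\iota_V(a_n)\prod_\lambda\lambda\big(P_{n-1}(x_\lambda)\big)^{-\dim V_\lambda}=g_V(\xi,x).\qquad∎$$

### 5.4. Completion of the proof

Let $\Omega\subset\mathcal O_n^{\mathrm{reg}}$ be compact and open. For an étale algebra $K$ of degree $n$, let $\Omega_K\subset T^*K^\times$ be the set of $(g,x)$ that represent points of $\Omega$ under Lemma 5.1.1.

Let $\mathcal E_\hbar(\Omega)$ be the space of functions $h$ on $\mathcal P_n$ with the following two properties:

- the function $\theta\mapsto h(V_{\mathfrak t,\theta})$ is zero for every non-principal type $\mathfrak t$;
- for a principal type with algebra $K$, it is the Mellin transform of an element of $\mathcal D_\hbar(\Omega_K)$.

**Proposition 5.4.1.** *For small $\hbar$, we have $\mathfrak B\,\mathcal D_\hbar(\Omega)=\mathcal E_\hbar(\Omega)$.*

*Proof.* The inclusion $\subset$ follows from Lemma 5.3.1 and Proposition 5.3.2. Here we use that $Q_{V_{\mathfrak t}}(x)$ is never separable when $\mathfrak t$ is non-principal.

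The types cover $\mathcal P_n$, so an element of $\mathcal E_\hbar(\Omega)$ is determined by the associated functions on the groups $K^\times$. Each of these is invariant under $\mathrm{Aut}\,K$, which acts freely on $\Omega_K$. By (5.1) and Lemma 5.1.1,
$$\dim\mathcal E_\hbar(\Omega)\le|\hbar|^{-n}\sum_K\frac{\mathrm{vol}(\Omega_K)}{|\mathrm{Aut}\,K|}=|\hbar|^{-n}\,\mathrm{vol}(\Omega)=\dim\mathcal D_\hbar(\Omega).$$
Since $\mathfrak B$ is injective, equality holds. ∎

Thus the Bessel transform is a change of polarization, from the foliation by $a$ to the foliation by $x$. The proposition holds for $H$ as well, factor by factor.

*Proof of Theorem 5.1.2.* Let $f\in\mathcal D_\hbar(\Omega)$. The Bessel transform of $\mathcal T_{r,\rho}f$ is
$$h(\phi)=\gamma(\tfrac12,\rho\circ\phi,\psi_\hbar)\,\mathfrak Bf(r\circ\phi).$$
For each type $\mathfrak t$ of $H$, apply Lemma 5.3.1 and Proposition 5.3.2 to the family $rV_{\mathfrak t}$. The lemma applies because $r$ has finite kernel.

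If $\mathfrak t$ is non-principal, every element of $\mathfrak s_{\mathfrak t}^*$ is a singular element of the Lie algebra of $\check H$. By hypothesis, none of them satisfies $Q_{rV_{\mathfrak t}}(x)=P_n(\xi)$ with $\xi\in\Omega$. So $h$ vanishes on this type.

If $\mathfrak t$ is principal, $\mathfrak Bf(rV_{\mathfrak t,\theta})$ is the Mellin transform of a function localized near the compact set of points $(g_{rV}(\xi,x),x)$. By §5.2, the gamma factor moves these points to the related points (5.2), which lie in $\Omega'$.

Hence $h\in\mathcal E_\hbar(\Omega')$, and Proposition 5.4.1 gives $\mathcal T_{r,\rho}f\in\mathcal D_\hbar(\Omega')$.

For the Hankel transform, take $\Omega'=\tau_\rho\Omega$. The shift preserves volume and the operator is unitary. By (5.1), the inclusion is an equality. ∎
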